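\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\title[A short proof of Liu's theorem on K\"ahler tangent cones]{A short proof of Liu's theorem on tangent cones of noncollapsed K\"ahler limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Liu proved that every tangent cone of a noncollapsed limit of K\"ahler manifolds with a lower Ricci bound carries an isometric action of $\mathbb{R}$ which is locally free on the cross section. We give a short proof. The action is the time shift on the support of a limit measure on curves. Local freeness follows by differentiating a smoothed squared distance twice along the approximating flows. The same computation shows that every orbit in the cross section has unit speed.
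\end{abstract}
\maketitle

\section{\bf{Introduction}}

By a \emph{noncollapsed limit} we mean a pointed Gromov--Hausdorff limit of complete manifolds $(M_i,p_i)$ of fixed dimension with $\Ric\geq-\Lambda$ and $\vol B(p_i,1)\geq v>0$, where $\Lambda$ and $v$ do not depend on $i$. The infinitesimal study of such spaces starts from the following result of \cite{CC1} and \cite[Theorem 5.2]{CC2}.

\begin{theorem}[Cheeger--Colding]\label{cone}
Every tangent cone $(X_q,q)$ of a noncollapsed limit $X$ is a metric cone $C(\Sigma)$, with vertex $q$, over a compact length space $\Sigma$.
\end{theorem}

On a smooth K\"ahler cone the Reeb field $J\nabla\frac{r^2}{2}$ is a Killing field of length $r$. Liu \cite{L} showed that this symmetry persists when nothing is known about the regularity of the cone. His theorem is the subject of this paper.

\begin{theorem}[Liu]\label{main}
Let $X$ be a noncollapsed limit of K\"ahler manifolds of complex dimension $n$, and let $X_q=C(\Sigma)$ be any tangent cone at any point $q\in X$. Then $\mathbb{R}$ acts continuously on $\Sigma$ by isometries $\sigma_t$, and the action is locally free, that is, all isotropy groups are discrete. The formula $\sigma_t(u,r)=(\sigma_tu,r)$ extends it to an isometric action on $X_q$ fixing the vertex.
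\end{theorem}

Liu and Sz\'ekelyhidi \cite{LS} used this action in proving that $X_q$ is homeomorphic to an affine variety. Hallgren and Jian \cite{HJ} proved an analogue for tangent flows of K\"ahler--Ricci flows. Wang \cite{W} recently obtained isometric actions on certain compact K\"ahler limits by a spectral method. The only earlier proof of Theorem \ref{main} itself that we know is the one in \cite{L}.

We keep Liu's starting point. This is the flow of $J\nabla\rho_i$, where $\rho_i$ is the Cheeger--Colding smoothing of $r^2/2$ on the approximating manifolds. The use of the segment inequality in Claim \ref{distortion} is also his, as is the idea of examining a possible fixed point at a small scale. The proof becomes shorter in three places.

First, $J\nabla\rho_i$ is Hamiltonian. Its flow exists for all time on a sublevel set of $\rho_i$ and preserves volume exactly. The estimates on volume distortion in \cite{L} are therefore unnecessary.

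Second, we pass to the limit in the distribution of whole trajectories. One weak limit gives global isometries for all $t$, together with the group law. This replaces the selection of nets and good sets, the gluing of local isometries, and the extension in time.

Third, to exclude a fixed point $x$, Liu approximates $J\nabla\rho_i$ near $x$ by the gradient of a harmonic function, using Lemmas 9.5 and 9.14 of Cheeger--Colding--Tian \cite{CCT}. We need no such function, and nothing from \cite{CCT}. Near $x$ the trajectories have, on average, speed almost one and bounded acceleration. Hence the smoothing of $d(x,\cdot)^2/2$ has second derivative almost one along them. If $x$ were fixed, this function would be almost constant along them.

\begin{remark}
The general devices used here are not new. Measures on curves are the generalized flows of Brenier \cite{B}, and Ambrosio, Stra and Trevisan \cite{AST} used them to take limits of flows on converging spaces. Kapovitch and Wilking \cite{KW} obtained isometries of Ricci limits from flows of divergence free fields. Differentiating a squared distance twice along trajectories is the virial argument of classical mechanics. We have not seen it applied to this problem.
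\end{remark}

Section 2 states the two estimates that we quote besides Theorem \ref{cone} and volume comparison. Both are purely Riemannian, and both are also inputs of \cite{L}. Section 3 proves Theorem \ref{main}. In Section 4 we apply the argument to compute the speed of the orbits.

\section{\bf{Preliminary results}}

We write $\fint$ for an average with respect to Riemannian volume. The symbol $\Phi(t)$ denotes a nonnegative quantity, independent of the index $i$, which tends to $0$ with $t$. It may change from line to line.

The distance on a metric cone $C(\Sigma)$ is given by
\begin{equation}\label{cosine}
d\big((u,r),(u',r')\big)^2=r^2+r'^2-2rr'\cos\min\{d_\Sigma(u,u'),\pi\}.
\end{equation}
Let $(M_i,p_i)$ be a sequence as in the introduction, of real dimension $m$. By the Bishop--Gromov theorem, for each $R$ there is a constant $C$, independent of $i$, with
\begin{equation}\label{BG}
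C^{-1}s^m\leq\vol B(y,s)\leq Cs^m\qquad\text{for } y\in B(p_i,R),\ 0<s\leq R.
\end{equation}

The first estimate is the segment inequality. Almost every pair of points $y,z$ in a complete manifold is joined by a unique minimal geodesic, which we denote by $[y,z]$.

\begin{prop}[{\cite[Theorem 2.11]{CC1}}]\label{segment}
Let $M^m$ be complete with $\Ric\geq-(m-1)$, and let $e\geq0$ be continuous on $B(p,2R)$. Then
$$\int_{B(p,R)\times B(p,R)}\Big(\int_{[y,z]}e\Big)\,dy\,dz\leq C(m,R)\int_{B(p,2R)}e.$$
\end{prop}

The second is the smoothing of the squared distance which underlies Theorem \ref{cone}.

\begin{prop}[Cheeger--Colding]\label{smoothing}
For $m\geq2$ and $v,\eta>0$ there are positive constants $A=A(m,v)$ and $\delta=\delta(m,v,\eta)$ with the following property. Let $(M^m,g)$ be complete with $\Ric\geq-\delta$ and $\vol B(p,1)\geq v$. Suppose that $B(p,\delta^{-1})$ is $\delta$-close, in the pointed Gromov--Hausdorff sense, to the ball of the same radius about the vertex of a metric cone. Then there is a smooth function $f$ on $B(p,1)$ with
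$$|\nabla f|\leq A,\qquad |2f-d(p,\cdot)^2|\leq\eta,\qquad \fint_{B(p,1)}\Big(|\nabla^2f-g|+\big||\nabla f|^2-d(p,\cdot)^2\big|\Big)\leq\eta.$$
\end{prop}

These estimates were proved on annuli in \cite[Section 4]{CC1}, which is the form quoted in \cite{L}. For the form on balls see \cite[Theorem 6.3]{CJN}. The integral errors are bounded there in $L^2$ by an entropy pinching, which is small on almost conical balls by \cite[Section 4]{CJN}.

\section{\bf{Proof of the main theorem}}

By a diagonal argument and \eqref{BG}, $(X_q,q)$ is a noncollapsed limit of rescaled K\"ahler manifolds $(N_i,g_i,q_i)$ with $\Ric\geq-1/i$. We discard finitely many $i$ whenever convenient. Put $r=d(q,\cdot)$ and $r_i=d(q_i,\cdot)$, and identify $\Sigma$ with $\{r=1\}$.

Proposition \ref{smoothing}, applied at scale $10$, gives functions $\rho_i$ on $B(q_i,10)$ with $\sup|2\rho_i-r_i^2|\to0$. Set $\xi_i=J\nabla\rho_i$. Since $J$ is parallel, $\nabla\xi_i=J\circ\nabla^2\rho_i$. Hence, for a constant $L$ independent of $i$,
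\begin{equation}\label{xi}
|\xi_i|\leq L,\qquad \int_{B(q_i,10)}\Big(|\nabla\xi_i-J|+\big||\xi_i|^2-r_i^2\big|\Big)\longrightarrow0.
\end{equation}
As $J$ is skew and $\nabla^2\rho_i$ is symmetric,
$$\xi_i\rho_i=0,\qquad \operatorname{div}\xi_i=\operatorname{tr}(J\circ\nabla^2\rho_i)=0.$$
So the flow $\sigma_{i,t}$ of $\xi_i$ is defined for all $t\in\mathbb{R}$ on the compact set $\Omega_i=\{\rho_i\leq2\}$, maps this set onto itself, and preserves volume. The set $\Omega_i$ lies between two balls about $q_i$ whose radii tend to $2$.

\begin{claim}\label{distortion}
For every $t\in\mathbb{R}$,
$$\int_{\Omega_i\times\Omega_i}\big|d(\sigma_{i,t}y,\sigma_{i,t}z)-d(y,z)\big|\,dy\,dz\longrightarrow0.$$
\end{claim}

\begin{proof}
The function $d$ is smooth off a closed null subset of $N_i\times N_i$. Let $D(y,z)$ be its derivative there along $(\xi_i,\xi_i)$, and let $T$ be the unit tangent of $[y,z]$. The first variation formula and $\langle JT,T\rangle=0$ give
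$$|D(y,z)|=\Big|\int_{[y,z]}\langle\nabla_T\xi_i,T\rangle\Big|\leq\int_{[y,z]}|\nabla\xi_i-J|.$$
The flow preserves volume, so by Fubini's theorem almost every pair of trajectories avoids the null set at almost every time. Integrate the derivative of the Lipschitz function $s\mapsto d(\sigma_{i,s}y,\sigma_{i,s}z)$ and use volume preservation again. This bounds the integral in the claim by $|t|\int_{\Omega_i\times\Omega_i}|D|$, which tends to $0$ by Proposition \ref{segment} and \eqref{xi}.
\end{proof}

Embed the closed balls of radius $3$ about $q_i$ and $q$ isometrically in one compact metric space $(Z,d)$, so that they converge in the Hausdorff sense and $q_i\to q$. Then $\Omega_i$ converges to $K=\{r\leq2\}\subset X_q$.

\begin{claim}\label{limit}
There is a continuous action $\sigma_t$ of $\mathbb{R}$ on $K$ by isometries preserving $r$, with $L$-Lipschitz orbits, such that along a subsequence, for all $x\in K$ and $t\in\mathbb{R}$,
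\begin{equation}\label{conv}
\int_{\Omega_i}\big|d(x,\sigma_{i,t}y)^2-d(\sigma_{-t}x,y)^2\big|\,dy\longrightarrow0.
\end{equation}
\end{claim}

\begin{proof}
Let $\Gamma$ be the space of $L$-Lipschitz curves $\mathbb{R}\to Z$, with the topology of locally uniform convergence. It is compact and metrizable. Let $P_i$ be the image of $\vol|_{\Omega_i}$ under the map $\Omega_i\to\Gamma$ which sends $y$ to its trajectory $t\mapsto\sigma_{i,t}y$. By \eqref{BG} the total masses are bounded, so a subsequence converges weakly to a measure $P$. Let $S$ be the support of $P$.

A continuous function $F\geq0$ on $\Gamma$ vanishes on $S$ if and only if $\int F\,dP_i\to0$. The same holds for $S\times S$ and $P_i\times P_i$. Since $\Omega_i\to K$ and $\rho_i$ is constant on trajectories, every curve in $S$ therefore lies in a level set of $r$ in $K$. Likewise Claim \ref{distortion} gives
\begin{equation}\label{rigid}
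d(\alpha(t),\beta(t))=d(\alpha(0),\beta(0))\qquad\text{for all }\alpha,\beta\in S,\ t\in\mathbb{R}.
\end{equation}

Let $y\in K$ and $0<s<1$. For large $i$, the part of $\Omega_i$ within distance $s$ of $y$ contains a ball of $N_i$ of radius $s/4$. By \eqref{BG}, the closed set $\{\gamma:d(\gamma(0),y)\leq s\}$ has positive $P$-measure, so it meets $S$. As $S$ is compact, some $\gamma_y\in S$ starts at $y$. By \eqref{rigid} this curve is unique, and
$$\sigma_ty=\gamma_y(t)$$
defines distance preserving maps of $K$ which preserve $r$. They are $L$-Lipschitz in $t$, and $\sigma_0$ is the identity.

Because the flows preserve volume, each $P_i$ is invariant under the shifts $\gamma\mapsto\gamma(s+\cdot)$. Hence so are $P$ and $S$. Thus $\gamma_y(s+\cdot)$ is the curve of $S$ starting at $\sigma_sy$, which means that $\sigma_{t+s}=\sigma_t\sigma_s$. Finally, $F(\gamma)=|d(x,\gamma(t))^2-d(\sigma_{-t}x,\gamma(0))^2|$ vanishes on $S$, and this gives \eqref{conv}.
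\end{proof}

We stay with this subsequence. The next claim is an approximate parallelogram law for the points $\sigma_{-t}x$, $x$, $\sigma_tx$.

\begin{claim}\label{parallelogram}
Let $x\in\Sigma$, and let $x_i\in N_i$ converge to $x$. For small $t>0$, the function
$$h_t(y)=d(\sigma_{-t}x,y)^2+d(\sigma_tx,y)^2-2d(x,y)^2-2t^2$$
satisfies
$$\limsup_{i\to\infty}\fint_{B(x_i,t)}|h_t|\leq t^2\Phi(t).$$
\end{claim}

\begin{proof}
Put $\epsilon=(L+1)t$, $B_i=B(x_i,t)$ and $B_i'=B(x_i,\epsilon)$, and assume $\epsilon<\frac12$. Then $B_i'\subset\Omega_i$, and $\sigma_{i,s}(B_i)\subset B_i'$ for $|s|\leq t$.

Apply Theorem \ref{cone} to the noncollapsed limit $X_q$ at $x$. With Gromov's compactness theorem, it shows that $(X_q,\epsilon^{-1}d,x)$ is $\Phi(t)$-close to a metric cone pointed at its vertex. The same is then true of $(N_i,\epsilon^{-2}g_i,x_i)$ for $i$ large, depending on $t$. By \eqref{BG} and Proposition \ref{smoothing} there are functions $f_i$ on $B_i'$ with
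\begin{equation}\label{f}
|\nabla f_i|\leq A\epsilon,\qquad |2f_i-d(x_i,\cdot)^2|\leq t^2\Phi(t),\qquad \fint_{B_i'}|\nabla^2f_i-g_i|\leq\Phi(t),
\end{equation}
where $A$ is independent of $i$ and $t$.

The second derivative of $f_i$ along the flow is $\xi_i\xi_if_i=\nabla^2f_i(\xi_i,\xi_i)+\langle\nabla f_i,\nabla_{\xi_i}\xi_i\rangle$. Hence
$$|\xi_i\xi_if_i-1|\leq L^2|\nabla^2f_i-g_i|+\big||\xi_i|^2-1\big|+AL\epsilon|\nabla\xi_i|.$$
Average over $B_i'$ and let $i\to\infty$ with $t$ fixed. The volume of $B_i'$ stays bounded below and $r_i(x_i)\to1$. So by \eqref{xi} the last two terms contribute at most $3\epsilon+AL\epsilon|J|$, and by \eqref{f}
\begin{equation}\label{virial}
\limsup_{i\to\infty}\fint_{B_i'}|\xi_i\xi_if_i-1|\leq\Phi(t).
\end{equation}

For $y\in B_i$, Taylor's formula reads
$$f_i(\sigma_{i,t}y)+f_i(\sigma_{i,-t}y)-2f_i(y)-t^2=\int_{-t}^t(t-|s|)\,(\xi_i\xi_if_i-1)(\sigma_{i,s}y)\,ds.$$
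Since the flow preserves volume, the mean absolute value of the right side over $B_i$ is at most
$$t^2\,\frac{\vol B_i'}{\vol B_i}\fint_{B_i'}|\xi_i\xi_if_i-1|.$$
By \eqref{BG}, the volume ratio is bounded independently of $i$ and $t$. By the middle estimate in \eqref{f} and by \eqref{conv}, the left side differs from $h_t(y)/2$ by a function whose mean absolute value over $B_i$ is at most $t^2\Phi(t)+o(1)$ as $i\to\infty$. The claim now follows from \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The action of Claim \ref{limit} preserves $\Sigma$. By \eqref{cosine} it preserves $\min\{d_\Sigma,\pi\}$, hence the lengths of curves in $\Sigma$, and hence $d_\Sigma$. By \eqref{cosine} again, $(u,r)\mapsto(\sigma_tu,r)$ is an isometric action on $X_q$ fixing $q$.

Let $x\in\Sigma$. If $\sigma_tx=x$, then also $\sigma_{-t}x=x$, so $h_t\equiv-2t^2$. Claim \ref{parallelogram} rules this out for all sufficiently small $t>0$. The isotropy group of $x$ is therefore discrete.
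\end{proof}

\begin{remark}
We used only that $C(\Sigma)$ is a noncollapsed limit of K\"ahler manifolds with $\Ric\geq-1/i$. As in \cite{L}, the conclusion thus holds also for tangent cones at infinity of complete K\"ahler manifolds with $\Ric\geq0$ and maximal volume growth.
\end{remark}

\section{\bf{Application to the speed of the orbits}}

On a smooth cross section the Reeb field has length one. Claim \ref{parallelogram} gives the metric form of this fact at every point of $\Sigma$, including the singular ones.

\begin{cor}
For the action constructed above and every $x\in\Sigma$,
$$\lim_{t\to0}\frac{d_\Sigma(x,\sigma_tx)}{|t|}=1.$$
Thus every orbit in $\Sigma$ is parametrized by arc length.
\end{cor}

\begin{proof}
Let $t>0$ be small and let $0<\eta<1$. Since $d(x,\sigma_{\pm t}x)\leq Lt$, the function $h_t$ is $Ct$-Lipschitz on the ball of radius $2t$ about $x$ in $Z$. Average the inequality $|h_t(x)|\leq|h_t(y)|+Ct\,d(x,y)$ over $y\in B(x_i,\eta t)$ and let $i\to\infty$. By Claim \ref{parallelogram} and \eqref{BG},
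$$2\,\big|d(x,\sigma_tx)^2-t^2\big|=|h_t(x)|\leq\big(\eta^{-2n}\Phi(t)+C\eta\big)\,t^2.$$
Letting $t\to0$ and then $\eta\to0$ gives $d(x,\sigma_tx)/t\to1$. Negative $t$ is covered by $d(x,\sigma_{-t}x)=d(x,\sigma_tx)$. By \eqref{cosine}, the same limit holds for $d_\Sigma$.
\end{proof}

\end{document}
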